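\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\Abs}[1]{\Vert#1\Vert}
\newcommand{\opnorm}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\gr}{{\mathtt g}}
\newcommand{\dt}{\partial_t}
\newcommand{\dtan}{{\mathfrak d}_{\rm tan}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
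\numberwithin{equation}{section}

\begin{document}
\title[Shallow water with a partially immersed obstacle: a short proof]
{A short proof of well-posedness for the $2D$ nonlinear shallow water
equations with a partially immersed obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of a theorem of Iguchi and Lannes: the
two-dimensional nonlinear shallow water equations around a fixed partially
immersed obstacle are locally well-posed in $H^m$ for every integer $m\geq3$.
The boundary is characteristic and the boundary conditions are nonlinear and
nonlocal. In terms of the Bernoulli pressure and the mass flux, however, they
describe the domain of a fixed skew-adjoint operator. We use this operator to
estimate the time derivatives, and we obtain all the space derivatives from one
scalar elliptic equation on the whole plane. The data are never approximated,
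and neither tangential energy estimates nor the theory of hyperbolic initial
boundary value problems is needed.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{General setting}
The approach to floating structures proposed in \cite{Lannes} describes the
waves by a shallow water model and treats the structure as a constraint on the
surface elevation. We consider a fixed object with vertical walls. Its
horizontal section $\cI\subset\R^2$ is bounded by a smooth Jordan curve
$\Gamma$. We denote by $\cE$ the exterior of $\Gamma$, by $N$ the unit normal
pointing into $\cE$, and by $\dtan$ the arc length derivative along $\Gamma$.
The depth under the object is a given function
$h_{\rm i}\in C^\infty(\overline{\cI})$ with $\min h_{\rm i}>0$.

The unknowns are the surface elevation $\zeta$ and the velocity $v$ in $\cE$,
and the trace $\psi_{\rm i}$ on $\Gamma$ of the interior velocity potential.
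With $h=H_0+\zeta$, and $\gr,H_0$ positive constants, Iguchi and Lannes
\cite{IL} reduced the model to
\begin{equation}\label{SW}
\begin{cases}
\dt\zeta+\nabla\cdot(hv)=0&\mbox{in }(0,T)\times\cE,\\
\dt v+\nabla\bigl(\gr\zeta+\frac12\abs{v}^2\bigr)=0&\mbox{in }(0,T)\times\cE,
\end{cases}
\end{equation}
with the boundary and initial conditions
\begin{gather}
N\cdot(hv)=\Lambda\psi_{\rm i},\qquad
\dt\psi_{\rm i}+\gr\zeta+\tfrac12\abs{v}^2=0
\quad\mbox{on }(0,T)\times\Gamma,\label{BC}\\
(\zeta,v,\psi_{\rm i})_{\vert_{t=0}}
=(\zeta^{\rm in},v^{\rm in},\psi_{\rm i}^{\rm in}).\label{IC}
\end{gather}
Here $\Lambda\psi=N\cdot(h_{\rm i}\nabla\psi^{\mathfrak h})_{\vert_\Gamma}$,
where $\psi^{\mathfrak h}$ is the solution of
$\nabla\cdot(h_{\rm i}\nabla\psi^{\mathfrak h})=0$ in $\cI$ with trace $\psi$.
Their main theorem states that \eqref{SW}--\eqref{IC} is locally well-posed for
subcritical and compatible data in $H^m(\cE)^3\times H^{m+1/2}(\Gamma)$,
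$m\geq3$. Our purpose is to give a simpler proof of this result, which is
Theorem \ref{th:main} below. The proof rests on three observations.
\begin{enumerate}
\item[(i)] {\it The boundary conditions are the domain of an operator.}
The problem reads $\dt U+A\cW(U)=0$, where $\cW$ is a quadratic map and $A$ is
skew-adjoint and independent of $t$ and $U$. Time derivatives therefore obey
energy estimates without boundary terms.
\item[(ii)] {\it Space regularity is elliptic.}
The increments and the time derivatives of $(v,\psi_{\rm i})$ have the form
$(\nabla\phi,\phi_{\vert_\Gamma})$. Once extended to $\cI$, the potential
$\phi$ solves an equation on $\R^2$ in which $\Lambda$ no longer appears.
Subcriticality means that this equation is elliptic.
\item[(iii)] {\it The iteration only has to control $\dt U$.}
We iterate in a class with one space derivative less than the theorem asserts.
There the linearized problem keeps the structure (ii) exactly, and it can be
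solved for the given data. The last derivative is recovered at the end from a
quadratic equation.
\end{enumerate}

\subsection{Related results}
The one-dimensional problem is treated in \cite{IL1d} and the axisymmetric one
in \cite{Bocchi}. The only earlier proof of Theorem \ref{th:main} that we know
is the one in \cite{IL}. It develops high order estimates for weakly
dissipative boundary conditions, using commutators with $\Lambda$ and a
generalized vorticity. It solves the linearized problem through a
non-characteristic regularization, and it corrects the data so that they are
compatible with each approximate problem. It then constructs nonlinear solutions
for $H^{m+1}$ data, and reaches $H^m$ by a further approximation and a separate
nonlinear a priori estimate. None of these steps is needed here. On the other
hand, we do not recover the general linear theory of \cite{IL}, which has other
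uses, such as the study of moving contact lines \cite{ILmoving}.

Several ingredients are borrowed. The symmetrizer $\Sigma(u)$ below, the fact
that the unknown $\Sigma(u)\dt u$ satisfies linear boundary conditions, and the
boundary energy $\langle\Lambda\psi,\psi\rangle$ all come from \cite{IL}. The
components of $\cW$ are entropy variables in the sense of Godunov
\cite{Godunov} and Friedrichs and Lax \cite{FL}. Estimating time derivatives
and then using ellipticity is the method of Dafermos and Hrusa \cite{DH} and
Kato \cite{Kato}; see \cite{SN,Koch} for nonlinear Neumann conditions. Maxwell's
equations have a similar structure, and quasilinear versions of them are studied
in \cite{Muller,SS}. Proposition \ref{prop:L2} is a variant of classical results
on evolution equations with a constant domain \cite{Kato53}, and Lemma
\ref{lem:trans} uses Nirenberg's difference quotients \cite{Nirenberg}; we prove
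both. Our contribution is to bring \eqref{SW}--\eqref{IC} within reach of these
methods through (i)--(iii). We use no result of \cite{IL}, and rely only on
textbook facts about Sobolev spaces, Hilbert spaces, and the Dirichlet problem.

\subsection{Organization of this article}
Section \ref{sect:prelim} introduces the operator $A$ and the compatibility
conditions. The elliptic estimate is proved in Section \ref{sect:ell} and is
used in Section \ref{sect:lin} to solve the linearized problem. The theorem is
stated and proved in Section \ref{sect:main}.

\section{Notations and preliminary results}\label{sect:prelim}
We fix the function spaces in Section \ref{sect:spaces}, rewrite the problem in
Section \ref{sect:skew}, and state the hypotheses on the data in Section
\ref{sect:cc}. Throughout, $m\geq3$ is an integer, $0<T\leq1$, and
$u=(\zeta,v)$. Time derivatives are written $f'$ and $f^{(j)}$. Constants $C$
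depend only on $\gr,H_0,\Gamma,h_{\rm i}$, and $m$. Constants {\it of type
$C_0$} may also depend, in a non-decreasing way, on the numbers $c_0^{-1}$ and
$M_0$ of Assumption \ref{ass:data}.

\subsection{Function spaces}\label{sect:spaces}
For integers $k\geq0$ we set
\[
\cH^k=H^k(\cE)\times H^k(\cE)^2\times\bigl(H^{k+1/2}(\Gamma)/\R\bigr),
\]
and we write $\Abs{\cdot}_k$ for the norms of both $\cH^k$ and $H^k(\cE)$. The
norm of $\psi$ in $H^{k+1/2}(\Gamma)/\R$ is equivalent to
$\abs{\dtan\psi}_{H^{k-1/2}}$, and the regularity theorem for the Dirichlet
problem \cite[Chapter 8]{GT} gives
\begin{equation}\label{Dir}
\Abs{\nabla\psi^{\mathfrak h}}_{H^k(\cI)}\leq C\abs{\psi}_{H^{k+1/2}/\R}.
\end{equation}
The scalar product $(\cdot,\cdot)$ of $\cH^0$ is that of $L^2(\cE)$ on the first
two factors. On the last one it is
$\langle\Lambda\psi,\eta\rangle
=\int_\cI h_{\rm i}\nabla\psi^{\mathfrak h}\cdot\nabla\eta^{\mathfrak h}$,
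which defines the quotient topology by \eqref{Dir} and the trace and
Poincar\'e inequalities.

We denote by $\X^k$ the space of functions with values in $\cH^k$, or in
$H^k(\cE)$, for which
\[
\opnorm{U}_k=\sum_{j=0}^k\operatorname*{ess\,sup}_{0<t<T}\Abs{U^{(j)}(t)}_{k-j}
<\infty.
\]
The solution will belong to the spaces
\[
\W^m_T=\bigcap_{j=0}^mC^j([0,T];H^{m-j}(\cE)),\qquad
\W^{m\pm1/2}_{{\rm b},T}=\bigcap_{j=0}^mC^j([0,T];H^{m-j\pm1/2}(\Gamma)).
\]
We recall the two-dimensional product estimate
\begin{equation}\label{prod}
\Abs{f_1f_2}_k\leq C\Abs{f_1}_{k_1}\Abs{f_2}_{k_2}
\quad\mbox{if }\ 0\leq k\leq\min\{k_1,k_2\},\quad k_1+k_2\geq k+2.
\end{equation}
Since $m-1\geq2$, it implies that
\begin{gather}
\Abs{f_1^{(i)}f_2^{(j)}}_{l-i-j}\leq C\opnorm{f_1}_{m-1}\opnorm{f_2}_l
\quad\mbox{if }\ i+j\leq l\leq m-1,\label{prodX}\\
\Abs{f_1f_2}_m\leq
C\bigl(\Abs{f_1}_m\Abs{f_2}_{m-1}+\Abs{f_1}_{m-1}\Abs{f_2}_m\bigr).\label{tame}
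\end{gather}
Finally, let $f\mapsto f^{\rm ext}$ be an extension operator from $\cE$ to
$\R^2$ that is bounded on $H^k$ for $0\leq k\leq m$, and let
$\chi\in C_c^\infty(\R)$ equal $1$ near $0$. The operators
$J_\tau f=(\chi(\tau\langle D\rangle)f^{\rm ext})_{\vert_\cE}$, where
$\langle D\rangle=(1-\Delta)^{1/2}$, are uniformly bounded on these spaces. They
map $L^2$ into $H^2$ when $\tau>0$, and
$\Abs{f-J_\tau f}_0\leq C\tau\Abs{f}_1$.

\subsection{A skew-adjoint formulation}\label{sect:skew}
For $(p,q,\psi)\in\cH^0$ we define
\[
A(p,q,\psi)=(\nabla\cdot q,\nabla p,p_{\vert_\Gamma}).
\]
The domain $\dom A$ consists of the triples such that $p\in H^1(\cE)$,
$\nabla\cdot q\in L^2(\cE)$, and $N\cdot q=\Lambda\psi$ on $\Gamma$. By Green's
formula, the last condition means that
\begin{equation}\label{dom}
\int_\cE q\cdot\nabla\theta+\langle\Lambda\psi,\theta_{\vert_\Gamma}\rangle
=-\int_\cE\theta\,\nabla\cdot q\quad\mbox{for all }\theta\in H^1(\cE).
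\end{equation}

\begin{lemma}
The operator $A$ is skew-adjoint on $\cH^0$. In particular, it is closed.
\end{lemma}

\begin{proof}
The operator $\mathcal Gp=(\nabla p,p_{\vert_\Gamma})$ with domain $H^1(\cE)$ is
densely defined in $L^2(\cE)$. It is closed because its graph norm is equivalent
to the $H^1$ norm. By \eqref{dom} and the definition of the adjoint,
$A=\bigl(\begin{smallmatrix}0&-\mathcal G^*\\ \mathcal G&0\end{smallmatrix}\bigr)$
with equality of domains. Since $\mathcal G^{**}=\mathcal G$, we get $A^*=-A$.
\end{proof}

For $U=(\zeta,v,\psi)$ and $\tilde U=(\tilde\zeta,\tilde v,\tilde\psi)$ we put
\begin{gather*}
\cW(U)=\bigl(\gr\zeta+\tfrac12\abs{v}^2,\,hv,\,\psi\bigr),\qquad
Q(U,\tilde U)=\bigl(v\cdot\tilde v,\,\zeta\tilde v+\tilde\zeta v,\,0\bigr),\\
\Sigma(u)\tilde U={\rm d}\cW(U)\tilde U
=\bigl(\gr\tilde\zeta+v\cdot\tilde v,\,\tilde\zeta v+h\tilde v,\,\tilde\psi\bigr).
\end{gather*}
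As $Q$ does not involve $\psi$, we also write $Q(u,\tilde U)$; thus
$\Sigma(u)-\Sigma(\tilde u)=Q(u-\tilde u,\cdot)$. For bounded $u$ the operator
$\Sigma(u)$ is symmetric on $\cH^0$, and it is positive definite if
$\inf(\gr h-\abs{v}^2)>0$. With $U=(\zeta,v,\psi_{\rm i})$, the equations
\eqref{SW}--\eqref{BC} amount to
\begin{equation}\label{NL}
U'+A\cW(U)=0,
\end{equation}
together with the equation that \eqref{BC} imposes on the mean value of
$\psi_{\rm i}$, which is solved afterwards by integration in time.

\subsection{Compatibility conditions}\label{sect:cc}
Let $U_0=(u^{\rm in},\psi_{\rm i}^{\rm in})\in\cH^m$, $W_0=\cW(U_0)$, and
$\Sigma_0=\Sigma(u^{\rm in})$. For $1\leq j\leq m$, the equations prescribe the
initial values $U_j=(u_j,\psi_j)$ and $W_j=(p_j,q_j,\psi_j)$ of the $j$-th time
derivatives of $U$ and $\cW(U)$:
\begin{equation}\label{jets}
\begin{aligned}
U_j&=-\bigl(\nabla\cdot q_{j-1},\nabla p_{j-1},{p_{j-1}}_{\vert_\Gamma}\bigr),\\
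W_j&=\Sigma_0U_j+\sum_{i=1}^{j-1}\binom{j-1}{i}Q(U_i,U_{j-i}).
\end{aligned}
\end{equation}
We have $U_j,W_j\in\cH^{m-j}$ by \eqref{prod} and the trace theorem. Since $q_j$
is the Leibniz expansion of $\dt^j(hv)$ at $t=0$, the next definition agrees
with the one in \cite[Section 7.1]{IL}.

\begin{definition}
The data satisfy the compatibility condition of order $j\leq m-1$ if
$N\cdot q_j=\Lambda\psi_j$ on $\Gamma$.
\end{definition}

\begin{assumption}\label{ass:data}
The data satisfy the compatibility conditions of orders $0,\dots,m-1$ and, for
some $c_0,M_0>0$,
\[
\Abs{u^{\rm in}}_{H^m(\cE)}+\abs{\dtan\psi_{\rm i}^{\rm in}}_{H^{m-1/2}(\Gamma)}
\leq M_0,\qquad \gr h^{\rm in}-\abs{v^{\rm in}}^2\geq2c_0\ \mbox{ in }\cE.
\]
\end{assumption}

This assumption is in force from now on. It gives
$\Abs{(U_j,W_j)}_{m-j}\leq C_0$ for $j\leq m$, and
\begin{equation}\label{CC}
W_j\in\dom A,\qquad U_{j+1}+AW_j=0\qquad(0\leq j\leq m-1).
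\end{equation}

\section{Elliptic estimates}\label{sect:ell}
We first study a scalar equation on $\R^2$ whose coefficients jump across
$\Gamma$. We then deduce the estimate that converts time regularity into space
regularity.

\subsection{A transmission problem}
Let $\Omega=\cE\cup\cI$, so that $H^k(\Omega)=H^k(\cE)\times H^k(\cI)$, and set
\[
a=h^{\rm in}{\rm Id}-\gr^{-1}v^{\rm in}\otimes v^{\rm in}\ \mbox{ in }\cE,
\qquad a=h_{\rm i}{\rm Id}\ \mbox{ in }\cI.
\]
Assumption \ref{ass:data} gives $a\geq C_0^{-1}{\rm Id}$ and
$\Abs{a-H_0{\rm Id}}_{H^m(\Omega)}\leq C_0$.

\begin{lemma}\label{lem:trans}
For $F\in L^2(\R^2)^2$ and $f\in L^2(\R^2)$ there is a unique
$\Phi\in H^1(\R^2)$ such that
\begin{equation}\label{trans}
{\bf 1}_\cE\Phi-\nabla\cdot(a\nabla\Phi+F)=f\quad\mbox{in }\mathcal D'(\R^2).
\end{equation}
For $0\leq k\leq m$ we have, whenever the right-hand side is finite,
\[
\Abs{\Phi}_{H^{k+1}(\Omega)}\leq
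C_0\bigl(\Abs{F}_{H^k(\Omega)}+\Abs{f}_{H^{\max\{k-1,0\}}(\Omega)}\bigr).
\]
\end{lemma}

\begin{proof}
The norm $\Abs{\nabla\Phi}_{L^2(\R^2)}+\Abs{\Phi}_{L^2(\cE)}$ is equivalent to
that of $H^1(\R^2)$, so the Lax--Milgram theorem gives existence, uniqueness,
and the case $k=0$. Let $1\leq k\leq m$ and assume the case $k-1$. In this
proof, ``bounded'' means bounded by a constant of type $C_0$ times
$\Abs{F}_{H^k(\Omega)}+\Abs{f}_{H^{k-1}(\Omega)}$.

Choose a smooth function $r$ that is the signed distance to $\Gamma$ near
$\Gamma$, vanishes only on $\Gamma$, and equals $1$ outside a compact set. Let
$X$ be one of the fields $\nabla^\perp r$, $\nabla^\perp(x_1r)$,
$\nabla^\perp(x_2r)$, where $\nabla^\perp=(-\partial_2,\partial_1)$. It is
divergence free, tangent to $\Gamma$, and constant near infinity. Its flow
$\Xi_\tau$ therefore preserves $\cE$, $\cI$, and the Lebesgue measure. Changing
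variables, we see that $\Phi_\tau=\Phi\circ\Xi_\tau$ solves \eqref{trans} with
$a,F,f$ replaced by
\[
a_\tau=({\rm d}\Xi_\tau)^{-1}(a\circ\Xi_\tau)({\rm d}\Xi_\tau)^{-\rm T},\quad
F_\tau=({\rm d}\Xi_\tau)^{-1}F\circ\Xi_\tau,\quad f_\tau=f\circ\Xi_\tau.
\]
Moreover, $f_\tau-f=\nabla\cdot(X\int_0^\tau f_\sigma\,{\rm d}\sigma)$. Hence
$(\Phi_\tau-\Phi)/\tau$ solves \eqref{trans} with the coefficient $a$, with $0$
in place of $f$, and with
\[
\frac1\tau\Bigl((a_\tau-a)\nabla\Phi_\tau+F_\tau-F
+X\int_0^\tau f_\sigma\,{\rm d}\sigma\Bigr)
\]
in place of $F$. For $0<\tau\leq1$ we have
$\Abs{a_\tau-a}_{H^{m-1}(\Omega)}\leq C_0\tau$, so this field is bounded in
$H^{k-1}(\Omega)$ by \eqref{prod} and the case $k-1$. We apply that case again
and let $\tau\to0$ to find that $X\cdot\nabla\Phi$ is bounded in $H^k(\Omega)$.

The three choices of $X$ bound $r\nabla\Phi$ in $H^k(\Omega)$, which is the
claim away from $\Gamma$. Near $\Gamma$ we use the coordinates $(r,s)$, where
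$s$ is the arc length of the nearest point of $\Gamma$. The choice
$X=\nabla^\perp r$ bounds $\partial_s\Phi$ in $H^k$ on each side of $\Gamma$.
There, \eqref{trans} expresses $(a\nabla r\cdot\nabla r)\partial_r^2\Phi$
through $a\nabla\partial_s\Phi$, $a\nabla\Phi$, $(\nabla a)\nabla\Phi$, $\Phi$,
$\nabla\cdot F$, and $f$, all of which are bounded in $H^{k-1}$. The reciprocal
of $a\nabla r\cdot\nabla r$ has $H^m$ norm at most $C_0$ on each side. So
$\partial_r^2\Phi$ is bounded in $H^{k-1}$ as well.
\end{proof}

\subsection{Recovery of the space derivatives}

\begin{proposition}\label{prop:ell}
There is a linear operator $\cP$, of norm at most $C_0$ on $\cH^k$ for
$0\leq k\leq m$, with the following property. If $\Theta,Z\in\dom A$ and
$Y=A\Theta$, then for $1\leq k\leq m$, whenever the right-hand side is finite,
\[
\Abs{Y-\cP(Z-\Sigma_0Y)}_k\leq C_0\Abs{(\Theta,Z,AZ)}_{k-1}.
\]
\end{proposition}

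\begin{proof}
For $F=(F^{\rm I},F^{\rm II},\eta)\in\cH^0$, let $\tilde F$ be the field equal
to $F^{\rm II}-\gr^{-1}F^{\rm I}v^{\rm in}$ in $\cE$ and to
$h_{\rm i}\nabla\eta^{\mathfrak h}$ in $\cI$. Let $\Phi_F$ solve \eqref{trans}
with the sources $\tilde F$ and $f=0$, and define
\[
\cP F=\bigl(-\gr^{-1}(F^{\rm I}+v^{\rm in}\cdot\nabla\Phi_F),\,
\nabla\Phi_F,\,{\Phi_F}_{\vert_\Gamma}\bigr).
\]
The bounds on $\cP$ follow from Lemma \ref{lem:trans}, \eqref{Dir}, and
\eqref{prod}.

Now $Y=(\xi,\nabla\phi,\phi_{\vert_\Gamma})$, where $\phi\in H^1(\cE)$ is the
first component of $\Theta$. We write $Z=(p,q,\psi)$ and take $F=Z-\Sigma_0Y$.
Solving the first component of $Z=\Sigma_0Y+F$ for $\xi$, we get
\[
\xi=\gr^{-1}(p-F^{\rm I}-v^{\rm in}\cdot\nabla\phi),\quad
q=a\nabla\phi+\tilde F+\gr^{-1}pv^{\rm in},\quad
\psi=\phi_{\vert_\Gamma}+\eta.
\]
Extend $\phi$ to $\Phi\in H^1(\R^2)$ by $(\phi_{\vert_\Gamma})^{\mathfrak h}$.
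Then $h_{\rm i}\nabla\psi^{\mathfrak h}=a\nabla\Phi+\tilde F$ in $\cI$. By
\eqref{dom}, the field equal to $q$ in $\cE$ and to
$h_{\rm i}\nabla\psi^{\mathfrak h}$ in $\cI$ has divergence
${\bf 1}_\cE\nabla\cdot q$ on $\R^2$. It follows that $\Psi=\Phi-\Phi_F$ solves
\[
{\bf 1}_\cE\Psi-\nabla\cdot\bigl(a\nabla\Psi+{\bf 1}_\cE\,\gr^{-1}pv^{\rm in}\bigr)
={\bf 1}_\cE(\phi-\nabla\cdot q).
\]
Since $Y-\cP F=(\gr^{-1}(p-v^{\rm in}\cdot\nabla\Psi),\nabla\Psi,
\Psi_{\vert_\Gamma})$, Lemma \ref{lem:trans} gives
\[
\Abs{Y-\cP F}_k\leq
C_0\bigl(\Abs{p}_k+\Abs{\phi}_{k-1}+\Abs{\nabla\cdot q}_{k-1}\bigr).
\]
This is the claim, because $\nabla p$ and $\nabla\cdot q$ are components of $AZ$.
\end{proof}

\section{Well-posedness of the linearized system}\label{sect:lin}
In Section \ref{sect:L2} we solve in $\cH^0$ a class of linear systems that is
stable under time differentiation. We apply this to the derivatives of the
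linearized problem in Section \ref{sect:der}, and obtain regular solutions in
Section \ref{sect:reg}.

\subsection{Solutions of finite energy}\label{sect:L2}
Let $\Sigma\in C^1([0,T];\cL(\cH^0))$ be symmetric with
$\kappa^{-1}\leq\Sigma\leq\kappa$. Let $B\in C([0,T];\cL(\cH^0))$ with
$\Abs{\Sigma'}+\Abs{B}\leq L$, and let $f\in L^1(0,T;\cH^0)$. We consider
\begin{equation}\label{abs}
Y'+AZ=0,\qquad Z'=\Sigma Y'+BY+f,\qquad(Y,Z)(0)=(Y_0,Z_0).
\end{equation}
A {\it solution} is a pair of functions in $L^\infty(0,T;\cH^0)$ such that, for
almost every $t$, we have $\int_0^tZ\in\dom A$ and
\begin{equation}\label{weak}
\begin{aligned}
Y(t)&=Y_0-A\int_0^tZ,\\
(Z-\Sigma Y)(t)&=Z_0-\Sigma(0)Y_0+\int_0^t\bigl((B-\Sigma')Y+f\bigr).
\end{aligned}
\end{equation}
Since $A$ is closed, a Lipschitz solution satisfies $Z(t)\in\dom A$ and
\eqref{abs} almost everywhere.

\begin{proposition}\label{prop:L2}
For $Y_0,Z_0\in\cH^0$, the problem \eqref{abs} has a unique solution. It is
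continuous in $\cH^0$, takes the value $(Y_0,Z_0)$ at $t=0$, and satisfies
\begin{equation}\label{energy}
\Abs{(Y,Z)(t)}_0\leq C_\kappa e^{C_\kappa Lt}
\Bigl(\Abs{(Y_0,Z_0)}_0+\int_0^t\Abs{f}_0\Bigr),
\end{equation}
where $C_\kappa$ depends only on $\kappa$. If $Z_0\in\dom A$ and $B$, $f$ are
Lipschitz in time, then the solution is Lipschitz.
\end{proposition}

\begin{proof}
{\bf Step 1.} Existence. The Yosida approximations
$A_n=A(1+n^{-2}A^*A)^{-1}$ are bounded and skew-symmetric, and
$A_n\theta\to A\theta$ for $\theta\in\dom A$. With $A_n$ in place of $A$,
\eqref{abs} is a linear ordinary differential equation. Its solution satisfies
$(Y_n',Z_n)=0$, so that
\begin{align*}
(\Sigma^{-1}Z_n,Z_n)'&=((\Sigma^{-1})'Z_n,Z_n)+2(\Sigma^{-1}(BY_n+f),Z_n),\\
(Z_n-\Sigma Y_n)'&=(B-\Sigma')Y_n+f.
\end{align*}
The quantity $(\Sigma^{-1}Z_n,Z_n)+\Abs{Z_n-\Sigma Y_n}_0^2$ is comparable to
$\Abs{(Y_n,Z_n)}_0^2$, and Gronwall's lemma gives \eqref{energy} uniformly in
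$n$. A weak-$*$ limit $(Y,Z)$ satisfies \eqref{energy} and the second identity
in \eqref{weak}. For $\theta\in\dom A$ we pass to the limit in
$(Y_n(t)-Y_0,\theta)=(\int_0^tZ_n,A_n\theta)$. Since $A^*=-A$, this gives the
first identity.

\smallskip\noindent
{\bf Step 2.} Lipschitz regularity. Under the additional hypotheses,
$(Y_n',Z_n')$ solves the approximate system with $B+\Sigma'$ in place of $B$.
Its source $(BY_n)'-BY_n'+f'$ is bounded uniformly in $n$, and so are its
initial values, because $A_nZ_0$ is bounded. By Step 1 the $(Y_n,Z_n)$ are
uniformly Lipschitz. Their limit is Lipschitz and has the same initial values.

\smallskip\noindent
{\bf Step 3.} Uniqueness and continuity. Suppose first that $B=\Sigma'$ and that
the data and $f$ vanish. Then $Z=\Sigma Y$, and $\tilde Z=\int_0^tZ$ satisfies
$\Sigma^{-1}\tilde Z'=-A\tilde Z$. Hence
$(\Sigma^{-1}\tilde Z,\tilde Z)'=((\Sigma^{-1})'\tilde Z,\tilde Z)$ and
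$\tilde Z=0$. Thus every solution obeys \eqref{energy} when $B=\Sigma'$. For
general $B$ we treat $(B-\Sigma')Y$ as a source, and uniqueness follows from
Gronwall's lemma.

Finally, $(Y,Z)$ solves \eqref{abs} with $B=0$ and the source $BY+f$. We
approximate this source in $L^1(0,T;\cH^0)$ by Lipschitz functions, and $Z_0$ by
elements of $\dom A$. By Step 2 and \eqref{energy}, $(Y,Z)$ is a uniform limit
of continuous functions whose initial values tend to $(Y_0,Z_0)$.
\end{proof}

\subsection{Equations for the time derivatives}\label{sect:der}
Let $R\geq1$ and let $\bar u=(\bar\zeta,\bar v)$ satisfy
\begin{equation}\label{ubar}
\bar u^{(j)}(0)=u_j\quad(0\leq j\leq m-2),\qquad
\opnorm{\bar u'}_{m-1}\leq R,\qquad KRT\leq1,
\end{equation}
where $u_0=u^{\rm in}$ and $K\geq1$ is a large constant of type $C_0$. The
constants $C_0$ below do not depend on $K$, $R$, or $T$. We put
$\Sigma=\Sigma(\bar u)$. Since $\Abs{\bar u(t)-u^{\rm in}}_{m-1}\leq K^{-1}$,
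for $K$ large we have $\gr(H_0+\bar\zeta)-\abs{\bar v}^2\geq c_0$ and
\begin{equation}\label{small}
C_0^{-1}\leq\Sigma\leq C_0,\qquad
\Abs{\cP(\Sigma-\Sigma_0)}_{\cL(\cH^l)}\leq\tfrac12\quad(0\leq l\leq m-1).
\end{equation}
Also, $\bar u'$ is bounded in $H^2$ and Lipschitz in $H^1$, hence continuous in
$L^\infty$ by interpolation. So $\Sigma\in C^1([0,T];\cL(\cH^0))$ and
$\Abs{\Sigma'}\leq CR$. By Proposition \ref{prop:L2} and \eqref{CC}, the
linearized problem
\begin{equation}\label{lin}
U'+AW=0,\qquad W'=\Sigma U',\qquad(U,W)(0)=(U_0,W_0)
\end{equation}
has a unique solution, and this solution is Lipschitz. For $j\geq1$ we introduce
\[
F_j=\sum_{i=1}^{j-1}\binom{j-1}{i}Q(\bar u^{(i)},U^{(j-i)}),\qquad
G_j=\sum_{i=2}^{j}\binom{j}{i}Q(\bar u^{(i)},U^{(j+1-i)}).
\]
For all the derivatives that exist, Leibniz' rule gives
\begin{equation}\label{leib}
W^{(j)}=\Sigma U^{(j)}+F_j,\qquad F_j'=(j-1)\Sigma'U^{(j)}+G_j.
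\end{equation}

\begin{lemma}\label{lem:der}
Assume \eqref{ubar}, and suppose that $U'\in\X^{k-1}$ for some $1\leq k\leq m$.
Then, for $1\leq j\leq k$ and almost every $t$,
\begin{equation}\label{comm}
\opnorm{W'}_{k-1}+\Abs{F_j}_{k+1-j}+\Abs{(F_j',G_j)}_{k-j}
\leq C_0R\opnorm{U'}_{k-1}.
\end{equation}
Moreover, $(U^{(j)},W^{(j)})$ is the solution of \eqref{abs} with $B=j\Sigma'$,
$f=G_j$, and the data $(U_j,W_j)$, except that $W_m$ is to be replaced by
$\bar W_m=W_m+Q(\bar u^{(m-1)}(0)-u_{m-1},U_1)$.
\end{lemma}

\begin{proof}
Each term of $F_j$ carries $j-2$ time derivatives on the pair $(\bar u',U')$,
and each term of $F_j'$ or $G_j$ carries $j-1$. Together with
$W'=\Sigma_0U'+Q(\bar u-u^{\rm in},U')$, this shows that \eqref{comm} follows
from \eqref{prodX} and \eqref{prod}.

For the second assertion we use induction on $j$, starting from \eqref{lin}. The
pair $(U^{(j-1)},W^{(j-1)})$ is a Lipschitz solution, so
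$U^{(j)}+AW^{(j-1)}=0$. Subtracting $U_j+AW_{j-1}=0$, we obtain the first
identity in \eqref{weak}. The initial values of the lower derivatives are known
by induction, so \eqref{jets} gives $F_j(0)=W_j-\Sigma_0U_j$, with $\bar W_m$ in
place of $W_m$ if $j=m$. The second identity in \eqref{weak} is then the
integral of \eqref{leib}.
\end{proof}

Suppose now that $1\leq j\leq k$ and that $(U^{(j)},W^{(j)})$ is Lipschitz. We
apply Proposition \ref{prop:ell} with $\Theta=-W^{(j-1)}$ and $Z=W^{(j)}$, so
that $Y=U^{(j)}$ and $AZ=-U^{(j+1)}$. In view of \eqref{leib}, we get
\begin{equation}\label{ellid}
\begin{gathered}
\bigl(1-\cP(\Sigma-\Sigma_0)\bigr)U^{(j)}=\cP F_j+\varrho_j,\\
\Abs{\varrho_j}_l\leq C_0\Abs{(W^{(j-1)},W^{(j)},U^{(j+1)})}_{l-1},
\end{gathered}
\end{equation}
where $\varrho_j=U^{(j)}-\cP(W^{(j)}-\Sigma_0U^{(j)})$. By \eqref{small}, the
operator on the left is inverted by the same Neumann series on all the spaces
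$\cH^0,\dots,\cH^{m-1}$. Hence, for $1\leq l\leq m-1$,
\begin{equation}\label{ell}
\Abs{U^{(j)}}_l\leq
C_0\bigl(\Abs{F_j}_l+\Abs{(W^{(j-1)},W^{(j)},U^{(j+1)})}_{l-1}\bigr),
\end{equation}
and $U^{(j)}$ belongs to $\cH^l$ as soon as the right-hand side is finite.

\subsection{Existence of regular solutions}\label{sect:reg}
We use the qualitative condition
\begin{equation}\label{extra}
\bar u''\in L^\infty(0,T;H^2(\cE)),\qquad \bar u'''\in L^\infty(0,T;H^1(\cE)),
\end{equation}
which follows from \eqref{ubar} if $m\geq4$. These norms do not enter the
estimate below.

\begin{proposition}\label{prop:lin}
If $K$ is large enough and \eqref{ubar} and \eqref{extra} hold, then the
solution of \eqref{lin} satisfies $U'\in\X^{m-1}$, $U^{(j)}(0)=U_j$ for
$j\leq m$, and
\[
\opnorm{U'}_{m-1}\leq C_0\bigl(1+\Abs{\bar u^{(m-1)}(0)}_0\bigr).
\]
\end{proposition}

\begin{proof}
{\bf Step 1.} Regularity. We know that $U'\in\X^0$. Suppose that
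$U'\in\X^{k-1}$ with $1\leq k\leq m-1$. The derivative $G_k'$ is a combination
of the terms $Q(\bar u^{(i)},U^{(k+2-i)})$ with $2\leq i\leq k+1$, and
$U^{(k+2-i)}$ is bounded in $\cH^{i-2}$. By \eqref{extra}, these are products of
type $H^2\cdot L^2$ if $i=2$, of type $H^1\cdot H^1$ if $i=3$, and of type
$L^2\cdot H^2$ if $i\geq4$. So $G_k$ is Lipschitz in $\cH^0$. The operator
$\Sigma'$ is Lipschitz by \eqref{extra}, and $W_k\in\dom A$ by \eqref{CC}. Lemma
\ref{lem:der} and Proposition \ref{prop:L2} now show that $(U^{(k)},W^{(k)})$ is
Lipschitz, so $U^{(k+1)}$ is bounded in $\cH^0$.

We then use \eqref{ell} with $l=k+1-j$ for $j=k,k-1,\dots,1$ in turn. Each time,
the right-hand side is bounded by \eqref{comm} and the previous value of $j$.
Thus $U'\in\X^k$. By induction $U'\in\X^{m-1}$, and the initial values are given
by Lemma \ref{lem:der}.

\smallskip\noindent
{\bf Step 2.} The estimate. Let $\cN=\opnorm{U'}_{m-1}$. We use Lemma
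\ref{lem:der} with $k=m$. For $j=m$, \eqref{energy} and $RT\leq1$ give
\[
\Abs{U^{(m)}(t)}_0\leq C_0\bigl(1+\Abs{\bar u^{(m-1)}(0)}_0+RT\cN\bigr).
\]
For $1\leq j\leq m-1$, integrating the bounds \eqref{comm} on $W'$ and $F_j'$
from $t=0$ gives
\[
\opnorm{W}_{m-1}+\Abs{F_j(t)}_{m-j}\leq C_0(1+RT\cN).
\]
We insert this in \eqref{ell} with $l=m-j$, for $j=m-1,\dots,1$, and obtain
\[
\cN\leq C_0\bigl(1+\Abs{\bar u^{(m-1)}(0)}_0\bigr)+C_0RT\cN.
\]
The last term is absorbed if $K\geq2C_0$.
\end{proof}

\section{Local well-posedness of the nonlinear problem}\label{sect:main}
We state the theorem in Section \ref{sect:state}. A solution with
$U'\in\X^{m-1}$ is constructed in Section \ref{sect:iter}. Its full regularity
and its uniqueness are proved in Section \ref{sect:end}.

\subsection{Statement of the existence theorem}\label{sect:state}

\begin{theorem}[Iguchi and Lannes {\cite[Theorem 5]{IL}}]\label{th:main}
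Let $m\geq3$ be an integer and $c_0,M_0>0$. There are $T>0$ and $C_*>0$ such
that, for all data satisfying Assumption \ref{ass:data}, the problem
\eqref{SW}--\eqref{IC} has a unique solution
$(u,\psi_{\rm i})\in\W^m_T\times\W^{m+1/2}_{{\rm b},T}$, and
\[
\Abs{u}_{\W^m_T}+\abs{\dtan\psi_{\rm i}}_{\W^{m-1/2}_{{\rm b},T}}\leq C_*.
\]
Both $C_*$ and $T^{-1}$ can be taken non-decreasing in $c_0^{-1}$ and $M_0$.
\end{theorem}

\begin{remark}
The data may have vorticity. If $v^{\rm in}=\nabla\phi^{\rm in}$ and
$\psi_{\rm i}^{\rm in}={\phi^{\rm in}}_{\vert_\Gamma}$, then $v=\nabla\phi$ and
$\psi_{\rm i}=\phi_{\vert_\Gamma}$ with
$\phi=\phi^{\rm in}-\int_0^t(\gr\zeta+\frac12\abs{v}^2)$. The flow is then
irrotational and its tangential velocity is continuous across $\Gamma$, as the
physical model of \cite{IL} requires.
\end{remark}

\begin{remark}
In the arXiv version of \cite{IL}, the bound on $\dtan\psi_{\rm i}$ is printed
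with the exponent $m+1/2$. This is a misprint for $m-1/2$, the exponent in the
hypothesis and in the a priori estimate \cite[Theorem 3]{IL}. Indeed, take any
small $\psi\in H^{m+1/2}(\Gamma)$. Since $\Lambda\psi$ has mean zero, it equals
$N\cdot\nabla^\perp\sigma$ for a small $\sigma\in H^{m+1}(\cE)$. The inverse
function theorem gives $U\in\cH^m$ with $\cW(U)=(0,\nabla^\perp\sigma,\psi)$.
This is a stationary solution with compatible data, and $\dtan\psi$ need not lie
in $H^{m+1/2}(\Gamma)$.
\end{remark}

\subsection{Construction of the solution}\label{sect:iter}
For $M\geq1+\Abs{u_1}_{m-1}$, let $\mathcal S$ be the set of functions $u$ with
\[
u^{(j)}(0)=u_j\quad(0\leq j\leq m-1),\qquad\opnorm{u'}_{m-1}\leq M.
\]

\smallskip\noindent
{\bf Step 1.} The iteration. Put
$u^{[0]}(t)=\sum_{j=0}^{m-1}\frac{t^j}{j!}J_tu_j$. The symbol
$\dt^k(t^j\chi(t\langle\xi\rangle))$ is $O(\langle\xi\rangle^{k-j})$ and equals
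$j!\,\delta_{jk}$ at $t=0$. Hence $u^{[0]}\in\mathcal S$ as soon as $M$ exceeds
a constant of type $C_0$. Given $u^{[n]}\in\mathcal S$, we set
\[
\bar u^{[n]}=
\begin{cases}
u^{[n]}&\mbox{if }m\geq4,\\
u_0+tu_1+J_{2^{-n}}(u^{[n]}-u_0-tu_1)&\mbox{if }m=3.
\end{cases}
\]
This function satisfies \eqref{extra} and the first two conditions in
\eqref{ubar} with $R=CM\geq M$. Moreover,
\[
\Abs{\dt^{m-1}\bar u^{[n]}(0)}_0\leq C\Abs{u_{m-1}}_0,\qquad
\Abs{\bar u^{[n]}(t)-u^{[n]}(t)}_0\leq CM2^{-n}.
\]
The bound in Proposition \ref{prop:lin} is therefore a constant of type $C_0$
that does not depend on $M$. We fix $M$ of type $C_0$ larger than this bound,
and then take $T\leq(KR)^{-1}$. Let $(U^{[n+1]},W^{[n+1]})$ solve \eqref{lin}
with $\bar u=\bar u^{[n]}$. Then $\opnorm{\dt U^{[n+1]}}_{m-1}\leq M$, and the
$u$-component $u^{[n+1]}$ of $U^{[n+1]}$ belongs to $\mathcal S$.

\smallskip\noindent
{\bf Step 2.} Convergence. For $n\geq1$, the difference
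$(U^{[n+1]}-U^{[n]},W^{[n+1]}-W^{[n]})$ solves \eqref{abs} with zero data and
\[
\Sigma=\Sigma(\bar u^{[n]}),\qquad B=0,\qquad
f=Q(\bar u^{[n]}-\bar u^{[n-1]},\dt U^{[n]}).
\]
By \eqref{energy}, its norm $\delta_n$ in $C([0,T];\cH^0)$ satisfies
$\delta_n\leq C_0MT(\delta_{n-1}+M2^{-n})$ for $n\geq2$. We reduce $T$ so that
$C_0MT\leq\frac12$. Then $\sum\delta_n<\infty$, and the sequence converges in
$C([0,T];\cH^0)$ to a pair $(U,W)$.

By weak-$*$ compactness, $\opnorm{U'}_{m-1}\leq M$ and the $u$-component $u$ of
$U$ lies in $\mathcal S$. As $A$ is closed, $U=U_0-A\int_0^tW$. Since
$\bar u^{[n]}\to u$ strongly and $\dt U^{[n]}\to U'$ weakly, we have
$W'=\Sigma(u)U'=\cW(U)'$. Hence $W=\cW(U)$, and $U$ solves \eqref{NL}. Note also
that $(U,W)$ solves \eqref{lin} with $\bar u=u$. Section \ref{sect:der}, which
does not use \eqref{extra}, therefore applies to it with $k=m$.

\subsection{Completion of the proof}\label{sect:end}
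\mbox{}

\smallskip\noindent
{\bf Step 1.} Continuity of the time derivatives. We claim that
$U^{(j)}\in C([0,T];\cH^{m-j})$ for $1\leq j\leq m$. For $j=m$ this follows from
Lemma \ref{lem:der} and Proposition \ref{prop:L2}. In particular, since $A$ is
closed, $U^{(j+1)}+AW^{(j)}=0$ holds at every time for $j\leq m-1$.

Let $1\leq j\leq m-1$ and assume the claim for $j+1$. Then $U^{(j+1)}$ is
continuous in $\cH^{m-1-j}$, and so are $W^{(j-1)}$ and $W^{(j)}$ by
\eqref{comm}. Applying Proposition \ref{prop:ell} to differences between two
times, we see that $\varrho_j$ is continuous in $\cH^{m-j}$. So is $F_j$ by
\eqref{comm}, and $\Sigma$ is continuous in $\cL(\cH^{m-j})$. The claim for $j$
follows from \eqref{ellid} and \eqref{small}.

\smallskip\noindent
{\bf Step 2.} The last space derivative. Let $V=U-U_0$. We have $V=A\Theta$ with
$\Theta=-\int_0^tW$, and $W-\Sigma_0V=W_0+\frac12Q(V,V)$. The functions
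$\Theta$, $W$, and $AW=-U'$ are continuous in $\cH^{m-1}$, with norms at most
$C_0$. Proposition \ref{prop:ell}, with $Z=W$ and $k=m$, shows that
\begin{equation}\label{quad}
V=b+\tfrac12\cP Q(V,V),\qquad b\in C([0,T];\cH^m),\qquad\Abs{b(t)}_m\leq M_1,
\end{equation}
with $M_1$ of type $C_0$. For $\eps\geq0$ let
$\abs{E}_\eps=\sup_t(\Abs{E(t)}_{m-1}+\eps\Abs{E(t)}_m)$. This is a norm on
$C([0,T];\cH^m)$ if $\eps>0$, and we read it as the norm of
$C([0,T];\cH^{m-1})$ if $\eps=0$. By \eqref{prod} and \eqref{tame},
\[
\abs{\tfrac12\cP Q(E,\tilde E)}_\eps\leq K_1\abs{E}_\eps\abs{\tilde E}_\eps,
\]
with $K_1$ of type $C_0$ and independent of $\eps$. We reduce $T$ a last time so
that $16K_1MT\leq1$. Since $\abs{V}_0\leq MT$, \eqref{quad} gives
$\abs{b}_0\leq2MT$. Hence $\abs{b}_\eps\leq3MT$ for $\eps=0$ and for
$\eps=MT/M_1$.

For both values of $\eps$, the map $E\mapsto b+\frac12\cP Q(E,E)$ sends the ball
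$\abs{E}_\eps\leq4MT$ into itself, with Lipschitz constant at most $\frac12$.
The ball for $\eps=0$ contains $V$ and the other ball, so both fixed points are
equal to $V$. Thus $V\in C([0,T];\cH^m)$ and $\Abs{V(t)}_m\leq4M_1$.

We have proved that $U^{(j)}\in C([0,T];\cH^{m-j})$ for $0\leq j\leq m$, with
bounds of type $C_0$. Define
$\psi_{\rm i}=\psi_{\rm i}^{\rm in}
-\int_0^t(\gr\zeta+\frac12\abs{v}^2)_{\vert_\Gamma}$.
Its class modulo constants is the last component of $U$, and its mean value is
$C^m$ in time by the trace theorem. So $(u,\psi_{\rm i})$ solves
\eqref{SW}--\eqref{IC} and has the stated regularity and bound. Each restriction
on $T$ was a lower bound of type $C_0$ on $T^{-1}$, which gives the
monotonicity.

\smallskip\noindent
{\bf Step 3.} Uniqueness. Let $\tilde U$ come from another solution in the same
class and with the same data; it is not assumed to be subcritical. Then
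$(U-\tilde U,\cW(U)-\cW(\tilde U))$ solves \eqref{abs} with zero data,
$\Sigma=\Sigma(u)$, $B=0$, and $f=Q(U-\tilde U,\tilde U')$. Since $\dt\tilde u$
is bounded, \eqref{energy} and Gronwall's lemma give $U=\tilde U$. The mean
values of $\psi_{\rm i}$ then agree by \eqref{BC}. This proves Theorem
\ref{th:main}.\qed

\end{document}
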